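\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\T}{^\mathsf{T}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\GL}{GL}

\title{\bf A Short Proof of the\\ Real Generalized Trisecant Trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the generalized trisecant lemma, the span of sufficiently few general points of a projective variety contains no further point of the variety. Ranestad, Seigal, and Wang found the real counterpart, a trichotomy. It rests on the fact that the numbers of real points in transverse linear sections of complementary dimension skip no value allowed by parity. We give short proofs of both results, using calculus and basic properties of semialgebraic sets. We move the equations of the linear section along one line segment. The gradient of the time at which a tangency occurs determines the point of tangency, so on a general segment the tangencies occur one at a time. We use no dual varieties or Milnor numbers, and we do not assume the complex trisecant lemma.
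\end{abstract}

\section{Introduction}

The line through two general points of an irreducible, non-planar space curve meets the curve nowhere else. This is the classical trisecant lemma. More generally, let $X\subseteq\PP_\CC^{N-1}$ be irreducible, reduced, of dimension $d$, and non-degenerate (contained in no hyperplane). If $n+d<N$, then $n$ general points of $X$ are the only points of $X$ in their span \cite[Proposition 2.6]{CC}.

Problems about real tensor decompositions lead one to choose the $n$ points real, and to ask only for further \emph{real} points in the span. Wang and Seigal \cite{WS} treated second Veronese varieties. Ranestad, Seigal, and Wang \cite{RSW} gave the answer for all smooth varieties. This paper gives a simpler proof of their theorem.

As in \cite{RSW}, a \emph{real projective variety} is an irreducible, reduced, non-degenerate variety $X\subseteq \PP_\CC^{N-1}$ cut out by real polynomials. Its set of real points $X_\RR$ carries the Euclidean topology. We leave aside the case where $X$ is a point, so $d=\dim X\geq 1$.

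\begin{definition}
The set $\Ncal(X)$ consists of the numbers $\#(X\cap W)_\RR$, as $W$ ranges over the real linear spaces of codimension $d$ that meet $X$ transversely. Its least and greatest elements are $\Ncal(X)_{\min}$ and $\Ncal(X)_{\max}$.
\end{definition}

\begin{proposition}[{\cite[Proposition 1.4]{RSW}}]\label{prop:N}
If $X\subseteq\PP_\CC^{N-1}$ is a smooth real projective variety of dimension $d$ and $X_\RR\neq\emptyset$, then
\begin{enumerate}[(i)]
\item all elements of $\Ncal(X)$ have the parity of $\deg X$;
\item $N-d\leq \Ncal(X)_{\max}\leq\deg X$;
\item every integer of that parity between $\Ncal(X)_{\min}$ and $\Ncal(X)_{\max}$ lies in $\Ncal(X)$.
\end{enumerate}
\end{proposition}

We draw points from a Borel probability measure $\mu$ on $(X_\RR)^n$. It is \emph{strictly positive}: non-empty open sets have positive measure. It is also understood that random points are general: proper subvarieties of $X^n$ have measure zero (see Remark~\ref{rem:measure}).

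\begin{theorem}[{The real trichotomy, \cite[Theorem 1.6]{RSW}}]\label{thm:main}
Let $X$ be as in Proposition~\ref{prop:N}. Draw $(P_1,\ldots,P_n)$ from $\mu$, write $W$ for the span of these points, and write $p$ for the probability that $(X\cap W)_\RR=\{P_1,\ldots,P_n\}$.
\begin{enumerate}[(a)]
\item If $n+d<N$, then $p=1$.
\item If $n+d=N$ and $\deg X\equiv n \pmod 2$, then
\begin{enumerate}[(i)]
\item $p=0$ for $n<\Ncal(X)_{\min}$;
\item $0<p<1$ for $\Ncal(X)_{\min}\leq n<\Ncal(X)_{\max}$;
\item $p=1$ for $n=\Ncal(X)_{\max}$.
\end{enumerate}
\item If $n+d=N$ and $\deg X\not\equiv n\pmod 2$, or if $n+d>N$, then $p=0$. In the latter case $(X\cap W)_\RR$ almost surely has positive dimension, and so is infinite.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:measure}
The statement in \cite{RSW} names only strict positivity. The second condition on $\mu$ is used in its proof, where a property of general points is taken to hold almost surely. It cannot be dropped: averaging $\mu$ with a point mass at $(P,\ldots,P)$ keeps strict positivity and forces $p\geq 1/2$, against (c). Our proof of (b)(ii) needs only strict positivity.
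\end{remark}

The main difficulty is Proposition~\ref{prop:N}(iii). The proof in \cite{RSW} joins two linear spaces by a chain of pencils, built by repeated use of Bertini's theorem so that each pencil sweeps out a smooth curve on $X$. It then controls the tangencies in each pencil through the dual variety of that curve and Dimca's formula for its multiplicities in terms of Milnor numbers. We replace these steps by one segment of matrices and one differentiation, which can already be seen for a conic.

\begin{example}
Parametrize a conic by $(1,u,u^2)$ and cut it with the moving line $(a_0+t)+a_1u+a_2u^2=0$, where $a_2\neq0$. The line is tangent at time $t=a_1^2/(4a_2)-a_0$, at the point $u=-a_1/(2a_2)$. As a function of $(a_0,a_1,a_2)$, this time has gradient $-(1,u,u^2)$. Thus the gradient recovers the point of tangency.
\end{example}

Several ideas below come from earlier work. From \cite{RSW} we keep the plan of following the real count along a path, the reduction of (b) to open chambers, and the argument for (c). Generic turning points of real homotopies are studied by Li and Wang \cite{LW}, and following solutions along a one-dimensional manifold is standard in degree theory \cite{Milnor}. Our identity~\eqref{eq:gradient} is a form of the calculation behind biduality and behind the rank one conormals of coisotropic hypersurfaces \cite[Chapter~4, Theorem~3.14]{GKZ}, \cite{Kohn}. Formulas of this type also give the normals to bifurcation sets \cite{Dobson}. Our proof of (a) adapts the classical tangent argument for the trisecant lemma, see \cite[Chapter~III]{ACGH}. That a general section with enough real points is spanned by them is deduced from complex general position in \cite{RSW} and, for Segre varieties, in \cite{BER}; we obtain it by perturbation. None of these results is assumed in our proofs.

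Section~\ref{sec:N} treats $\Ncal(X)$. Section~\ref{sec:tri} proves Theorem~\ref{thm:main}, and yields the lower bound in Proposition~\ref{prop:N}(ii) on the way.

\section{The numbers of real solutions}\label{sec:N}

From now on $X$ is as in Proposition~\ref{prop:N}. Besides the implicit function theorem, we use three textbook facts.
\begin{enumerate}[label=(F\arabic*)]
\item A general complex linear space of codimension $d$ meets $X$ transversely, and each transverse one meets $X$ in $\deg X$ points \cite[Lecture 18]{Harris}.
\item A set defined by real polynomial equations, inequalities, and quantifiers is semialgebraic, and has the same dimension as its Zariski closure \cite[Sections 2.2 and 2.8]{BCR}. In particular, a semialgebraic subset of $(X_\RR)^n$ has empty interior exactly when it lies in a proper subvariety of $X^n$.
\item If the projection of a semialgebraic set $R\subseteq\RR^a\times\RR^b$ to $\RR^a$ has non-empty interior, then $R$ contains the graph of a $C^1$ map defined on a non-empty open subset of $\RR^a$ \cite[Chapter 6, (1.2) and Chapter 7, (3.2)]{vdD}.
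\end{enumerate}
A semialgebraic condition holds for \emph{general} points if it holds on a dense set. By (F2), finitely many such conditions can be imposed together, and on $(X_\RR)^n$ they hold with probability one.

The set $X_\RR$ is a compact manifold of dimension $d$, with analytic semialgebraic local parametrizations $u\mapsto x(u)\in\RR^N$. We use the same letter for a projective point and a vector representing it. Let $T_x\subseteq\RR^N$ be the tangent space at $x$ to the cone over $X_\RR$. It has dimension $d+1$ and is spanned by $x(u)$ and its partial derivatives.

\begin{definition}
A \emph{zero} of a matrix $A\in\RR^{d\times N}$ is a point $x\in X_\RR$ with $Ax=0$. The zero is \emph{simple} if $AT_x=\RR^d$, that is, if the Jacobian of $u\mapsto Ax(u)$ is invertible there. The matrix is \emph{regular} if all its zeros are simple. We write $\Ucal_k$ for the set of regular matrices with exactly $k$ zeros.
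\end{definition}

\begin{lemma}\label{lem:chambers}
The sets $\Ucal_k$ are open, their union is dense, and $\Ucal_k\neq\emptyset$ if and only if $k\in\Ncal(X)$.
\end{lemma}

\begin{proof}
A simple zero is isolated, and continues to a unique simple zero of each nearby matrix, by the implicit function theorem. Since $X_\RR$ is compact, a small change of a regular matrix creates no other zeros. So $\Ucal_k$ is open. The real matrices of rank $d$ whose complex kernel meets $X$ transversely are regular, and their numbers of zeros form $\Ncal(X)$. They are dense by (F1), so each non-empty $\Ucal_k$ contains one.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:key}
Fix $B\in\RR^{d\times N}$ and write $A_t=A+tB$. For general $A\in\RR^{d\times N}$ and every $t\in\RR$,
\begin{enumerate}[(i)]
\item $A_tT_x+\RR Bx=\RR^d$ at each zero $x$ of $A_t$;
\item at most one zero of $A_t$ is not simple.
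\end{enumerate}
\end{lemma}

\begin{proof}
A point $x\in X_\RR$ is a non-simple zero of $A_t$ exactly when
\begin{equation}\label{eq:tangent}
A_tx=0\quad\text{and}\quad \lambda\T A_tT_x=0
\end{equation}
for some non-zero $\lambda\in\RR^d$. Suppose that $t,x,\lambda$ are $C^1$ functions of $A$, on some open set of matrices, that satisfy \eqref{eq:tangent}. Differentiating $A_tx=0$ in a direction $C\in\RR^{d\times N}$ gives
\[
Cx+\dot t\,Bx+A_t\dot x=0 .
\]
Multiplication by $\lambda\T$ kills the last term, since $\dot x\in T_x$. Hence $\lambda\T Cx=-(\lambda\T Bx)\,\dot t$ for all $C$. Writing $\nabla t$ for the matrix $(\partial t/\partial A_{ij})$, this says
\begin{equation}\label{eq:gradient}
\lambda x\T=-(\lambda\T Bx)\,\nabla t .
\end{equation}
The left side is non-zero. Therefore $\lambda\T Bx\neq0$, and $x\T$ spans the row space of $\nabla t$.

If (i) fails on a non-empty open set of matrices $A$, then (F3) gives a $C^1$ solution $(t,x,\lambda)$ of \eqref{eq:tangent} with $\lambda\T Bx=0$, a contradiction. If (ii) fails on such a set, then (F3) gives two $C^1$ solutions $(t,x,\lambda)$ and $(t,x',\lambda')$, with the same function $t$ and with $x,x'$ not proportional. But both vectors span the row space of $\nabla t$, again a contradiction.
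\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:N}, except the lower bound in (ii)]
A transverse real section has $\deg X$ points, and the non-real ones come in conjugate pairs. This gives (i) and the upper bound in (ii).

For (iii), choose $A$ and $B$ such that $A$ and $A+B$ are regular, with $\Ncal(X)_{\min}$ and $\Ncal(X)_{\max}$ zeros respectively. These are open conditions, so we may assume that $A$ satisfies Lemma~\ref{lem:key}. By part (i) of that lemma, the Jacobian of $(u,t)\mapsto A_tx(u)$ has rank $d$ along
\[
\Gamma=\{(x,t)\in X_\RR\times\RR : A_tx=0\}.
\]
So $\Gamma$ is a smooth real analytic curve. The function $t\colon\Gamma\to\RR$ is proper, and its critical points are the non-simple zeros. By part (ii) of the lemma, each fiber has at most one critical point. In particular, $t$ is constant on no arc. Near each point $(x,s)\in\Gamma$ there is therefore a local coordinate $z$ with
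\[
t=s\pm z^e,\qquad e\geq1,
\]
where $e=1$ if $x$ is a simple zero of $A_s$.

The fiber over $s$ is thus discrete and compact, hence finite. Take disjoint coordinate arcs around its points. By properness, they contain all nearby fibers. For $t\neq s$ near $s$, it follows that $A_t$ is regular. Each arc then carries exactly one zero of $A_t$, apart from at most one arc, which carries $0$, $1$, or $2$.

Hence $A_t$ is regular for all but finitely many $t\in[0,1]$. The number of zeros is constant between these exceptional values, and changes by at most two across each of them. It starts at $\Ncal(X)_{\min}$, ends at $\Ncal(X)_{\max}$, and lies in $\Ncal(X)$ whenever $A_t$ is regular. So it takes every intermediate value with the parity of $\deg X$.
\end{proof}

\section{The real trichotomy}\label{sec:tri}

This section proves Theorem~\ref{thm:main}. Given $P_1,\ldots,P_n\in X_\RR$, we write $V\subseteq\RR^N$ for the vector space they span, and $T_i$ for $T_{P_i}$. Since $X$ is non-degenerate, (F2) shows that no hyperplane contains a non-empty open subset of $X_\RR$.

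\begin{lemma}\label{lem:span}
For general $P_1,\ldots,P_n\in X_\RR$ and each $i$,
\[
\dim V=\min(n,N)\quad\text{and}\quad\dim(T_i+V)=\min(n+d,N).
\]
\end{lemma}

\begin{proof}
Start from the zero space, or from $T_i$, and adjoin the remaining points one at a time. Until the span is $\RR^N$, an arbitrarily small move places the next point outside it. So each equality holds on a dense set.
\end{proof}

\begin{proposition}\label{prop:small}
If $n+d<N$, then the span of $n$ general points of $X_\RR$ contains no other point of $X_\RR$.
\end{proposition}

\begin{proof}
Suppose not, and work in local parametrizations for the $P_i$. By (F3), on some open set of tuples satisfying Lemma~\ref{lem:span}, we can choose another point
\[
Q=c_1P_1+\cdots+c_nP_n\in X_\RR
\]
with coefficients $c_i$ of class $C^1$. At least two coefficients are non-zero. After shrinking the open set and relabeling, $c_1c_2\neq0$ throughout.

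Moving only $P_i$ gives $\dot Q-c_i\dot P_i\in V$. Hence $T_1$ and $T_2$ lie in $T_Q+V$. This space has dimension at most $n+d$, because $Q\in T_Q\cap V$. By Lemma~\ref{lem:span}, it equals $T_1+V$. Thus
\begin{equation}\label{eq:contain}
T_2\subseteq L+\RR P_2,\qquad\text{where } L=T_1+\Span\{P_3,\ldots,P_n\}.
\end{equation}
Now fix all the points except $P_2$. Since $\dim L\leq n+d-1\leq N-2$, two independent linear forms $f,h$ vanish on $L$. Let $P_2$ range over a small ball on which $h\neq0$. By \eqref{eq:contain}, we have $f(\dot P_2)h(P_2)-f(P_2)h(\dot P_2)=0$, so $f/h$ is constant on the ball. The ball then lies in a hyperplane, which is impossible.
\end{proof}

\begin{proposition}\label{prop:equal}
Let $n+d=N$, and let $\Vcal_k\subseteq(X_\RR)^n$ be the set of tuples that form a basis for the kernel of some matrix in $\Ucal_k$. Then
\begin{enumerate}[(i)]
\item each $\Vcal_k$ is open;
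\item the union of the $\Vcal_k$ is dense;
\item $\Vcal_k\neq\emptyset$ if and only if $k\in\Ncal(X)$ and $k\geq n$.
\end{enumerate}
In particular $\Ncal(X)_{\max}\geq N-d$, which completes the proof of Proposition~\ref{prop:N}.
\end{proposition}

\begin{proof}
(i) Let $P_1,\ldots,P_r$ be independent zeros of $A\in\Ucal_k$. Every nearby tuple in $(X_\RR)^r$ is $(gP_1,\ldots,gP_r)$ for some $g\in\GL_N(\RR)$ near the identity. It therefore consists of independent zeros of $Ag^{-1}\in\Ucal_k$. The case $r=n$ gives (i).

(ii) Take a tuple as in Lemma~\ref{lem:span}, and a matrix $A\in\RR^{d\times N}$ with kernel $V$. Each $P_i$ is a simple zero of $A$, since $AT_i=A(T_i+V)=\RR^d$. By Lemma~\ref{lem:chambers}, an arbitrarily small change makes $A$ regular. The simple zeros $P_i$ move slightly and remain a basis of the kernel.

(iii) The conditions are clearly necessary. Assume they hold, and choose $A\in\Ucal_k$ whose zeros span a space of the largest possible dimension $r$. Having a simple zero, $A$ has rank $d$. So $1\leq r\leq n$, and it suffices to show $r=n$. Suppose $r<n$, and perturb $r$ independent zeros of $A$ to a general $r$-tuple. As in (i), the new points are independent zeros of some $A'\in\Ucal_k$. Since $k>r$, this matrix has another zero. By Proposition~\ref{prop:small}, that zero lies outside the span of the $r$ points, contradicting the choice of $r$.
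\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is Proposition~\ref{prop:small}.

Let $n+d=N$. The union of the sets $\Vcal_k$ is semialgebraic and dense, so it has probability one. On $\Vcal_k$, the set $(X\cap W)_\RR$ has exactly $k$ points, among them the $n$ distinct points $P_i$. Hence
\[
p=\mu(\Vcal_n)\quad\text{and}\quad 1-p=\sum_{k>n}\mu(\Vcal_k).
\]
Strict positivity and Proposition~\ref{prop:equal} now give
\[
p>0\iff n\in\Ncal(X),\qquad\qquad p<1\iff n<\Ncal(X)_{\max}.
\]
Together with Proposition~\ref{prop:N}, this proves (b) and the first case of (c).

Finally, let $n+d>N$. By Lemma~\ref{lem:span}, almost surely $T_1+V=\RR^N$, so $W_\RR$ is transverse to $X_\RR$ at $P_1$. Near $P_1$, their intersection is then a manifold of dimension $d+\min(n,N)-N>0$. This proves the rest of (c).
\end{proof}

\end{document}
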